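\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\omega}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\R}{\bm{R}}
\newcommand{\PP}{\bm{P}}
\newcommand{\Dn}{\Delta_n^2}
\newcommand{\Dwp}{\Delta_{\omega_p}^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ce}{ce}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sequences with Minimal Time-Frequency Uncertainty:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence cannot be sharply localized in both time and frequency. Parhizkar, Barbotin and Vetterli showed that a sequence of least time spread, for a prescribed frequency spread, is given by the rank-one solution of a semi-definite program. We prove this theorem by a direct rearrangement. Subtract from a feasible matrix the rank-one part generated by its central column. The remainder can be moved one sample towards the origin, which preserves the constraints and lowers the cost. At the optimum it must therefore vanish. The proof uses no rank bound, duality or spectral theory, and it covers infinite complex sequences with arbitrary time center. We then deduce the description of the optimal spectra by Mathieu's functions. We also give short proofs of the two analytic bounds of the same authors, extending the upper one to every frequency spread.
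\end{abstract}

\section{Introduction}

Imagine that you must deliver a filter of specified bandwidth, with an impulse response as concentrated as possible. In continuous time, with variances as the measure of width, you would choose a Gaussian. In discrete time the answer is different, and Parhizkar, Barbotin and Vetterli \cite{PBV15} showed how to compute it by convex optimization. This paper gives an elementary explanation of why their method is exact.

\subsection{Uncertainty principles for sequences}

Let $x\in\ell^2(\Z)$ be a complex sequence of unit norm, with discrete-time Fourier transform (DTFT) $\hat x(\w)=\sum_k x_ke^{-j\w k}$. Its \emph{time center} and \emph{time spread} are
\[
\mu_n(x)=\sum_k k|x_k|^2,\qquad \Dn(x)=\sum_k\bigl(k-\mu_n(x)\bigr)^2|x_k|^2 .
\]
We set $\Dn(x)=\infty$ if $\sum_k k^2|x_k|^2=\infty$. Its \emph{first trigonometric moment} and \emph{periodic frequency spread} are
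\[
\tau(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{j\w}|\hat x(\w)|^2\,d\w=\sum_k x_{k+1}x_k^*,
\qquad
\Dwp(x)=\frac1{|\tau(x)|^2}-1 .
\]
The integral shows that $|\tau(x)|<1$, so the frequency spread is positive. Breitenberger's inequality \cite{Bre85} says that $\eta_p=\Dn\,\Dwp\geq1/4$ unless $x$ is a single impulse. At a fixed frequency spread it is not sharp, which leads to the following notion.

\begin{definition}[\cite{PBV15}]
Fix $0<\sigma^2<\infty$ and put $\alpha=1/\sqrt{1+\sigma^2}$. A unit-norm sequence is \emph{maximally compact} if it solves
\begin{equation}\label{eq:opt}
\underset{x}{\text{minimize}}\quad\Dn(x)\qquad\text{subject to}\quad\Dwp(x)=\sigma^2 .
\end{equation}
The constraint is equivalent to $|\tau(x)|=\alpha$.
\end{definition}

\subsection{Contribution}

The main theorem of \cite{PBV15}, Theorem~\ref{thm:sdp} below, replaces \eqref{eq:opt} by a semi-definite program (SDP). Two questions have to be answered. Why does the solution of the SDP have rank one? And why is nothing lost by measuring the time spread around zero, when $\mu_n(x)$ need not be an integer?

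We answer the first by moving two blocks of a matrix by one sample (Lemma~\ref{lem:move}). This is the new step. We answer the second by taking the modulus of the spectrum (Lemma~\ref{lem:center}). The whole proof, including existence and uniqueness of the solution, is in Sections~\ref{sec:lemmas} and~\ref{sec:proof1}. Besides routine passages to the limit, it needs only the Cauchy--Schwarz inequality, the triangle inequality and Parseval's equality. The later sections recover the other two theorems of \cite{PBV15}.

\subsection{Related Work}

The proof in \cite{PBV15} reduces to real sequences by a monotonicity property obtained from the dual program. It then centers the sequence by sinc resampling, and invokes the rank bound of Shapiro, Barvinok and Pataki (see \cite{Pat98}). That bound concerns finite matrices and provides some optimal solution of low rank. The present program is infinite, and we want the conclusion for every solution. The resampling step also needs repair (Remark~\ref{rem:sinc}). We use none of these steps.

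Other criteria for exactness of finite relaxations rest on the signs of the data \cite{KK03}, or on strong duality and the rank of a tridiagonal dual matrix \cite{AFKY20}. The latter work is the closest to Lemma~\ref{lem:move}, since it too exploits tridiagonal structure. Our decomposition is the usual Schur complement, but we have not seen it combined with a translation of the remainder.

Problem \eqref{eq:opt} also arises in physics, for angle and angular momentum. Hradil et al.\ \cite{HRB06} obtain Mathieu's functions by Lagrange multipliers. Busch, Kiukas and Werner \cite{BKW18}, who measure the spread around an integer, reduce the tradeoff to a family of ground state problems. Along that route one must show that each ground state exists and is simple, and that its moment takes every value as the multiplier varies. For the analogous problem on the sphere, this is carried out in \cite{MGZ26} with Perron--Frobenius theory and analytic perturbation theory. Our proof of Theorem~\ref{thm:sdp} stays at one value of $\alpha$ and involves no multiplier or eigenvalue.

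The idea of Lemma~\ref{lem:center} is classical. It is the diamagnetic inequality \cite[Theorem~7.21]{LL01} on the circle, which is also implicit in Hall's decomposition of the variance of angular momentum \cite{Hal01}. We include its short proof. Our derivation of Theorem~\ref{thm:mathieu} from Theorem~\ref{thm:sdp} follows the standard multiplier argument of \cite{HRB06,PBV15,BKW18}, with the equality case added.

\section{Main Results}

Matrices are real, symmetric and indexed by $\Z\times\Z$. We write $\X\succeq0$ if $v^T\X v\geq0$ for all finitely supported $v$. Let $\A$ be diagonal with $A_{kk}=k^2$. Let $B_{k,k+1}=B_{k+1,k}=\frac12$, with all other entries of $\B$ equal to zero. Thus
\[
\tr(\A\X)=\sum_k k^2X_{kk},\qquad \tr(\B\X)=\sum_k X_{k,k+1}.
\]
If $\X\succeq0$ has finite trace, the second series converges absolutely, because
\begin{equation}\label{eq:offdiag}
2|X_{kl}|\leq X_{kk}+X_{ll}.
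\end{equation}

\begin{theorem}\label{thm:sdp}
The semi-definite program
\begin{equation}\label{eq:sdp}
\begin{aligned}
&\underset{\X}{\text{minimize}} && \tr(\A\X)\\
&\text{subject to} && \tr(\B\X)=\alpha,\quad \tr(\X)=1,\quad \X\succeq0
\end{aligned}
\end{equation}
has exactly one solution. This solution has rank one, $\X^{\mathrm{opt}}=cc^T$, and $c$ is a maximally compact sequence. Problems \eqref{eq:opt} and \eqref{eq:sdp} have the same optimal value.
\end{theorem}

The proof is in Section~\ref{sec:proof1}. We call $\tr(\A\X)$ the \emph{cost} of $\X$, and write $m$ for its infimum over the feasible matrices.

\begin{remark}\label{rem:feasible}
The number $m$ is finite. Take $g_k=\sqrt{1-\alpha^2}\,\alpha^k$ for $k\geq0$ and $g_k=0$ for $k<0$. Then $gg^T$ is feasible and has finite cost. This construction works for any $\alpha\in(-1,1)$.
\end{remark}

To describe all maximally compact sequences we need the dual program
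\begin{equation}\label{eq:dual}
\underset{\lambda_1,\lambda_2}{\text{maximize}}\quad\alpha\lambda_1+\lambda_2
\qquad\text{subject to}\quad \PP=\A-\lambda_1\B-\lambda_2\bm I\succeq0,
\end{equation}
and Mathieu's equation
\begin{equation}\label{eq:mathieu}
u''(z)+(a-2q\cos2z)\,u(z)=0 .
\end{equation}
For each real $q$ there is a least real number $a=a_0(q)$ for which \eqref{eq:mathieu} has a nonzero $\pi$-periodic solution. For this $a$, the $\pi$-periodic solutions are the multiples of one strictly positive function \cite[Chapter~8, Theorem~3.1]{CL55}. It is denoted by $\ce_0(q;z)$. These classical facts are used only for the next theorem.

\begin{theorem}\label{thm:mathieu}
The dual \eqref{eq:dual} has a unique solution $(\lambda_1,\lambda_2)$, and its value is $m$. A unit-norm sequence $x$ is maximally compact if and only if
\begin{equation}\label{eq:form}
\hat x(\w)=\gamma\,\ce_0\bigl(-2\lambda_1;(\w-\w_0)/2\bigr)\,e^{-j\mu\w}
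\end{equation}
for some $\gamma\in\mathbb C$, $\w_0\in\mathbb R$ and $\mu\in\Z$. Equivalently, $x$ is obtained from $c$ by an integer shift, a modulation and a constant phase factor.
\end{theorem}

Finally, the optimal value admits explicit bounds. In \cite{PBV15} the upper one is stated for small $\sigma^2$ only.

\begin{theorem}\label{thm:bounds}
For every $0<\sigma^2<\infty$, maximally compact sequences satisfy
\[
\sigma^2\left(1-\sqrt{\frac{\sigma^2}{1+\sigma^2}}\right)\ \leq\ \eta_p\ \leq\
\frac{\sigma^2}{8}\left(\frac{\sqrt{1+\sigma^2}}{\sqrt{1+\sigma^2}-1}-\frac12\right).
\]
\end{theorem}

Theorems~\ref{thm:mathieu} and~\ref{thm:bounds} are proved in Sections~\ref{sec:proof2} and~\ref{sec:proof3}.

\section{Proof of Theorems \ref{thm:sdp} and \ref{thm:mathieu}}

\subsection{Two Ways to Reduce the Time Spread}\label{sec:lemmas}

The first lemma says that whatever a feasible matrix contains beyond its central column is wasted.

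\begin{lemma}\label{lem:move}
Let $\X$ be feasible with finite cost. Put $c_k=X_{k0}/\sqrt{X_{00}}$, or $c=0$ if $X_{00}=0$. Then $\R=\X-cc^T$ satisfies
\[
\R\succeq0\qquad\text{and}\qquad \tr(\R)\leq\tr(\A\X)-m .
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality for the form $\X$ gives $\bigl(\sum_k v_kX_{k0}\bigr)^2\leq X_{00}\,v^T\X v$. Hence $\R\succeq0$, and row $0$ and column $0$ of $\R$ vanish (also when $X_{00}=0$).

Move the two diagonal blocks on either side of index $0$ one step inwards:
\[
R^+_{kl}=R_{k+1,l+1}\quad(k,l\geq0),\qquad R^-_{kl}=R_{k-1,l-1}\quad(k,l\leq0),
\]
with all other entries zero. These are translated principal submatrices of $\R$, so
\[
\X'=cc^T+\R^++\R^-\succeq0 .
\]
The two blocks contain each entry $R_{kk}$ and $R_{k,k+1}$ exactly once, except for $R_{00}=R_{-1,0}=R_{0,1}=0$. Thus $\tr(\X')=\tr(\X)$ and $\tr(\B\X')=\tr(\B\X)$, and $\X'$ is feasible. For $k\neq0$, the weight of $R_{kk}$ in the cost has dropped from $k^2$ to $(|k|-1)^2$, that is, by at least $1$. Therefore $m\leq\tr(\A\X')\leq\tr(\A\X)-\tr(\R)$.
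\end{proof}

The second lemma deals at once with complex values and with non-integer time centers.

\begin{lemma}\label{lem:center}
Every unit-norm sequence $x$ with $|\tau(x)|=\alpha$ satisfies $\Dn(x)\geq m$.
\end{lemma}

\begin{proof}
Assume $\Dn(x)<\infty$ and let $\mu=\mu_n(x)$. A modulation $x_k\mapsto e^{j\theta k}x_k$ preserves $\Dn$ and multiplies $\tau$ by $e^{j\theta}$, so we may assume $\tau(x)=\alpha$. Define $y$ by $\hat y=|\hat x|$. Then $\|y\|=1$ and $\tau(y)=\alpha$, so
\begin{equation}\label{eq:Y}
\Y=(\re y)(\re y)^T+(\im y)(\im y)^T
\end{equation}
is feasible. By the triangle inequality,
\[
|\hat y(\w+h)-\hat y(\w)|\leq|e^{j\mu h}\hat x(\w+h)-\hat x(\w)| .
\]
Square, integrate over $\w$ and apply Parseval's equality:
\[
\sum_k|e^{-jkh}-1|^2|y_k|^2\leq\sum_k|e^{-j(k-\mu)h}-1|^2|x_k|^2\leq h^2\Dn(x).
\]
Divide by $h^2$ and let $h\to0$ in each finite partial sum on the left. This gives
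\[
m\leq\tr(\A\Y)=\sum_kk^2|y_k|^2\leq\Dn(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sdp}}\label{sec:proof1}

\emph{Existence.} Take feasible matrices $\X^{(i)}$ whose costs are at most $m+1$ and tend to $m$. Their entries lie in $[-1,1]$, so a subsequence converges entrywise. The limit $\X$ satisfies $\X\succeq0$, and $\tr(\A\X)\leq m$ by taking finite partial sums. By \eqref{eq:offdiag}, for all $i$ and $N\geq1$,
\[
\sum_{|k|>N}\bigl|X^{(i)}_{k,k+1}\bigr|\leq\sum_{|k|\geq N}X^{(i)}_{kk}\leq\frac{m+1}{N^2}.
\]
Both equality constraints therefore pass to the limit, and $\X$ is a solution.

\emph{Rank one and uniqueness.} For any solution $\X$, Lemma~\ref{lem:move} gives $\R\succeq0$ and $\tr(\R)\leq0$. Hence $\R=0$ and $\X=cc^T$, with $\|c\|=1$ and $c_0>0$. If $dd^T$ is also a solution, then so is $\frac12(cc^T+dd^T)$. This matrix must have rank one too, so $d=\pm c$.

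\emph{Maximal compactness.} We have $\tau(c)=\tr(\B\X)=\alpha$ and $\Dn(c)\leq\sum_kk^2c_k^2=m$. By Lemma~\ref{lem:center}, $c$ solves \eqref{eq:opt} and $\Dn(c)=m$. \qed

\begin{remark}\label{rem:sinc}
Sinc resampling cannot replace Lemma~\ref{lem:center}, because fractional shifts do not preserve the time spread. For example, $x_k=(\delta_k+2\delta_{k-1})/\sqrt5$ has center $\mu=4/5$ and $\hat x(\pi)\neq0$. The periodic extension of $e^{j\mu\w}\hat x(\w)$ from $(-\pi,\pi)$ has a jump, so the resampled sequence has infinite time spread.
\end{remark}

\begin{remark}[Finite length]
In computations, \eqref{eq:sdp} is restricted to $|k|,|l|\leq N$. The move in Lemma~\ref{lem:move} stays within this range. Hence the restricted program, when feasible, also has a unique solution, and it has rank one. The lemma also shows that a feasible matrix whose cost is within $\varepsilon$ of the optimum lies within $\varepsilon$, in trace norm, of the matrix $cc^T$ built from its central column.
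\end{remark}

\subsection{Proof of Theorem \ref{thm:mathieu}}\label{sec:proof2}

From now on, $c$ is the sequence of Theorem~\ref{thm:sdp} with $c_0>0$.

\emph{The dual.} For $-1<\beta<1$, let $m(\beta)$ be the value of \eqref{eq:sdp} with $\beta$ in place of $\alpha$. This function is finite by Remark~\ref{rem:feasible}, and convex because we can take convex combinations of feasible matrices. Let $\lambda_1\beta+\lambda_2$ be a supporting line at $\beta=\alpha$. Every finitely supported real unit vector $v$ satisfies
\[
v^T\A v\geq m(v^T\B v)\geq\lambda_1v^T\B v+\lambda_2 .
\]
So this pair is feasible for \eqref{eq:dual}, with value $m$.

For any feasible pair, the inequality $v^T\PP v\geq0$ extends by truncation to all $v$ with $\sum_kk^2v_k^2<\infty$. In particular $0\leq c^T\PP c=m-\alpha\lambda_1-\lambda_2$, so the dual value is $m$. For an optimal pair, $c^T\PP c=0$, so $c$ minimizes the form. Varying one coordinate at a time gives $\PP c=0$.

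\emph{The spectrum of $c$.} Since $\sum_kk^2c_k^2<\infty$, we have $c\in\ell^1$, and then $\PP c=0$ gives $\sum_kk^2|c_k|<\infty$. Thus $\hat c$ is twice continuously differentiable, and
\begin{equation}\label{eq:ode}
\hat c''(\w)+(\lambda_2+\lambda_1\cos\w)\,\hat c(\w)=0 .
\end{equation}
As $\hat c$ is nonzero on some interval, \eqref{eq:ode} determines the optimal pair uniquely. It also says that $\hat c(2z)$ is a $\pi$-periodic solution of \eqref{eq:mathieu} with $a=4\lambda_2$ and $q=-2\lambda_1$. The Fourier coefficients $v$ of a nonzero $\pi$-periodic solution with $a<4\lambda_2$ would satisfy $v^*\PP v=(a/4-\lambda_2)\|v\|^2<0$, which is impossible. Hence $4\lambda_2=a_0(q)$, and $\hat c(\w)$ is a multiple of $\ce_0(-2\lambda_1;\w/2)$. Its mean is $c_0>0$, so $\hat c>0$ everywhere.

\emph{All other solutions.} Let $x$ be maximally compact, modulated so that $\tau(x)=\alpha$, and let $\mu=\mu_n(x)$. The matrix \eqref{eq:Y} has cost at most $\Dn(x)=m$, so it equals $cc^T$. Hence $y$ is a unimodular multiple of $c$, and $|\hat x|=\hat c$.

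Since $\Dn(x)<\infty$, the function $\hat x$ is absolutely continuous with square-integrable derivative. Write $e^{j\mu\w}\hat x=\hat c\,W$. Then $|W|=1$, so $\re(W^*W')=0$, and Parseval's equality gives
\[
m=\Dn(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\bigl|(\hat c\,W)'\bigr|^2d\w
=m+\frac1{2\pi}\int_{-\pi}^{\pi}\hat c^{\,2}\,|W'|^2\,d\w .
\]
So $W$ is constant on $[-\pi,\pi]$, and $\hat x(-\pi)=\hat x(\pi)\neq0$ forces $\mu\in\Z$. Undoing the modulation gives \eqref{eq:form}. Conversely, integer shifts, modulations and constant phase factors preserve both spreads. \qed

\section{Proof of Theorem \ref{thm:bounds}}\label{sec:proof3}

By Theorem~\ref{thm:sdp}, $\eta_p=\sigma^2m$. In terms of $\alpha$, we must prove
\[
1-\sqrt{1-\alpha^2}\ \leq\ m\ \leq\ \frac{1+\alpha}{16(1-\alpha)} .
\]

\subsection{Lower Bound}

Pair each sample with its neighbor on the side of the origin. By the Cauchy--Schwarz inequality,
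\[
\alpha^2=\Bigl(\sum_{k\neq0}c_k\,c_{k-\sgn k}\Bigr)^2\leq(1-c_0^2)(1+c_0^2).
\]
Thus $c_0^2\leq\sqrt{1-\alpha^2}$, an inequality that also appears in \cite{BKW18} as the uncertainty relation for the discrete metric. It follows that $m\geq\sum_{k\neq0}c_k^2\geq1-\sqrt{1-\alpha^2}$.

\subsection{Upper Bound}

We test with $f(\w)=e^{s\cos(\w/2)}$ on $[-\pi,\pi]$, a choice suggested by the classical WKB approximation to $\ce_0$. Let $\langle\cdot\rangle$ denote the average for the probability density proportional to $f^2$. The number $\langle\cos\w\rangle$ is continuous in $s$, vanishes at $s=0$ and tends to $1$ as $s\to\infty$. Choose $s>0$ with $\langle\cos\w\rangle=\alpha$, so that
\[
\langle\sin^2(\w/2)\rangle=\frac{1-\alpha}2,\qquad\langle\cos^2(\w/2)\rangle=\frac{1+\alpha}2 .
\]
The periodic extension of $f$ is even, continuous and piecewise smooth. The unit-norm sequence $x$ with $\hat x$ proportional to $f$ therefore has $\tau(x)=\alpha$. Lemma~\ref{lem:center} and Parseval's equality give
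\begin{equation}\label{eq:trial}
m\leq\sum_kk^2|x_k|^2=\bigl\langle(f'/f)^2\bigr\rangle=\frac{s^2(1-\alpha)}8 .
\end{equation}
To bound $s$, observe that
\[
\int_{-\pi}^{\pi}\Bigl(\tfrac12\cos\tfrac\w2-s\sin^2\tfrac\w2\Bigr)f^2\,d\w
=\Bigl[f^2\sin\tfrac\w2\Bigr]_{-\pi}^{\pi}=2>0 .
\]
Hence $s(1-\alpha)<\langle\cos(\w/2)\rangle\leq\sqrt{(1+\alpha)/2}$. Inserting this in \eqref{eq:trial} yields $m<\frac{1+\alpha}{16(1-\alpha)}$. \qed

\section{Conclusion}

The semi-definite program for maximally compact sequences has a rank-one solution because its constraints involve only the main diagonal and the adjacent ones, while its cost grows away from the origin. Any part of a feasible matrix that vanishes at the origin can be moved inwards at a gain. Together with the modulus of the spectrum and a compactness argument, this proves the theorem of \cite{PBV15} for infinite complex sequences. Duality and Mathieu's equation are needed only afterwards, to describe the optimal sequences.

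\end{document}
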